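\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\newcommand{\Un}{\mathrm{U}(n)}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\roi}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\eps}{\varepsilon}

\begin{document}

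\title{A short proof of Conley's theorem on prescribed ramification for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a unitary group of rank $n$ over a totally real field, compact at infinity. For $n$ prime, Conley gave a lower bound for the number of automorphic representations of $G$ with a prescribed global type, by computing with explicit supercuspidal types. We give a short proof of this bound that uses only the definition of a type and is valid for every $n \ge 2$. The character computations are replaced by Bessel's inequality and an argument of Ragozin.
\end{abstract}

\section{Introduction}

The multiplicity of a global type in the automorphic spectrum of a definite unitary group is a finite weighted sum of values of its character. The multiplicity is therefore large as soon as the character is small, relative to its degree, away from the center. Conley \cite{Conley} proved such a statement in prime rank by going through the construction of supercuspidal types case by case. We show here that no construction is needed. We first describe two local estimates, and then the global theorem that they imply.

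\subsection{Local Theory}
\label{sec:local}

Throughout, $n \ge 2$, representations of compact groups are unitary, and their Haar measures have total mass $1$. For an irreducible representation $\tau$ of a compact group, put
\[ \phi_\tau(g) = \frac{\Tr \tau(g)}{\dim \tau}, \qquad \text{so that } \abs{\phi_\tau(g)} \le 1 . \]

Let $F$ be a finite extension of $\mathbb{Q}_p$, with integers $\roi$, maximal ideal $\p$ and residue field $\FF_q$. Put $K = \GL_n(\roi)$, and denote reduction modulo $\p$ by a bar. An irreducible representation $\tau$ of $K$ is a \emph{supercuspidal type} if the irreducible smooth representations of $\GL_n(F)$ that contain $\tau$ are exactly the unramified twists of one supercuspidal representation.

Our first estimate, Proposition~\ref{prop:large}, is that $\abs{\phi_\tau(g)}^2 \le n/(q-1)$ for every supercuspidal type $\tau$ whenever $\bar g$ is not scalar. It will take care of all but finitely many places. The second, Proposition~\ref{prop:fixed}, is that $\phi_\tau(g) \to 0$ as $\dim \tau \to \infty$, for a fixed nonscalar element $g$ of $K$ or of $\Un$. It will take care of the remaining places, finite and infinite alike.

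\subsection{Global Theory}
\label{sec:global}

Our global setting is that of \cite{Conley}, except that $n$ need not be prime. Now $F$ is a totally real field with adele ring $\A$, and $E/F$ is a totally imaginary quadratic extension whose group of roots of unity is $\mu_E$. The group $G$ is the unitary group over $F$ of a central simple $E$-algebra of dimension $n^2$ with an involution of the second kind, and $Z$ is its center. Write $S$ for the set of places of $F$ that split in $E$. As in \cite{Conley}, we are given identifications $G(F_v) = \Un$ for $v \mid \infty$ and $G(F_v) = \GL_n(F_v)$ for $v \in S$, and a compact open subgroup $K = \prod_v K_v$ of $G(\A)$. Here $K_v = \Un$ for $v \mid \infty$, $K_v = \GL_n(\roi_v)$ for $v \in S$, and $K_v$ is a maximal compact subgroup at every other place. We have $Z(F) \cap K = \mu_E$. These choices are regarded as part of $G$.

\begin{definition}[{\cite[Definition 1.1]{Conley}}]
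A \emph{global type} is a tensor product $\tau = \bigotimes_v \tau_v$ of irreducible representations of the groups $K_v$ such that:
\begin{enumerate}
\item $\tau_v$ is trivial at each finite $v \notin S$ and at almost every $v \in S$;
\item at each $v \in S$, $\tau_v$ is either one-dimensional or a supercuspidal type;
\item $\tau$ is trivial on $\mu_E$.
\end{enumerate}
\end{definition}

Write $m(\tau)$ for the multiplicity of $\tau$ in the space of automorphic forms on $G(F) \backslash G(\A)$. This is the number of automorphic representations of type $\tau$, counted with their multiplicities. Write $S(\tau)$ for the set of finite places at which $\dim \tau_v > 1$. For $v \mid \infty$, write $\lambda_v(\tau) = (a_1 \ge \dots \ge a_n)$ for the highest weight of $\tau_v$. The \emph{Weyl polynomial}, which expresses $\dim \tau_v$ in terms of $\lambda_v(\tau)$, has degree $n(n-1)/2$.

Choose a set $R$ of representatives for $G(F) \backslash G(\A) / K$. It is finite, by the finiteness of class numbers \cite{Borel}. Each group $\Gamma_g = g^{-1} G(F) g \cap K$ is discrete and compact, hence finite. Put
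\[ c = \sum_{g \in R} \frac{\#\mu_E}{\#\Gamma_g} > 0 . \]

\subsection{Main Theorem}

\begin{theorem} \label{th:main}
Let $n \ge 2$. For every $\eps > 0$ there is a constant $C(\eps) \ge 0$, depending only on $G$ and $\eps$, such that every global type $\tau$ satisfies
\begin{equation} \label{eq:asymptotic}
\abs{m(\tau) - c \dim \tau} \le \eps \dim \tau + C(\eps) .
\end{equation}
In particular, there are constants $C_1 > 0$ and $C_2$, and polynomials $P_v$ of smaller degree than the Weyl polynomial, all depending only on $G$, such that every global type $\tau$ satisfies
\begin{equation} \label{eq:conley}
m(\tau) \ge C_1 \dim \tau - C_2 \, n^{\#S(\tau)} \prod_{v \mid \infty} P_v(\lambda_v(\tau)) .
\end{equation}
One may take any $C_1$ with $0 < C_1 < c$, take $P_v = 1$, and omit the factor $n^{\#S(\tau)}$.
\end{theorem}

For $n$ prime, \eqref{eq:conley} is the main theorem of Conley \cite[Theorem 1.2]{Conley}. His corollary also extends to all $n$.

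\begin{corollary}
Up to twisting by characters of $K$, only finitely many global types have $m(\tau) = 0$.
\end{corollary}

\begin{proof}
By \eqref{eq:asymptotic}, such types have dimension at most some $D$. Let $v \in S$, with residue field of order $q_v$. The characters of a root subgroup $U_{ij} \cong \roi_v$ that occur in $\tau_v$ are permuted by $\roi_v^\times$. One of conductor $\p_v^l$, with $l \ge 1$, has an orbit of size $(q_v-1)q_v^{l-1}$, and this size is at most $D$. The groups $U_{ij}(\p_v^l)$ generate an open subgroup of $\SL_n(\roi_v)$, and generate all of it when $l = 0$. So there are finitely many possibilities for the restriction of $\tau_v$ to $\SL_n(\roi_v)$, and it is trivial if $q_v > D+1$. Also, $\mathrm{SU}(n)$ has finitely many representations of dimension at most $D$. Finally, an irreducible representation of $\GL_n(\roi_v)$ or $\Un$ is determined up to twist by its restriction to the kernel of the determinant.
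\end{proof}

Conley's proof follows that of Weinstein \cite{Weinstein} for $\GL_2$. It rests on the classification of types in prime rank \cite{Carayol, BK, Paskunas}, Green's character formula \cite{Green}, the Glauberman correspondence, two fixed point computations in projective spaces, and an estimate of Chenevier and Clozel \cite{CC} at infinity. Kim, Shin and Templier \cite{KST} later obtained limit multiplicity formulas with a power saving for general groups. They use Yu's construction of supercuspidal representations, at a fixed finite set of places of large residue characteristic.

Our proof of Theorem~\ref{th:main} occupies sections~\ref{sec:large}--\ref{sec:proof} and uses none of these results. It keeps from \cite{Weinstein, Conley} the formula \eqref{eq:mackey} for $m(\tau)$, which we derive again. The other ideas also have precedents. Lemma~\ref{lem:vanish} is a form of Selberg's principle for cusp forms. Bessel's inequality is applied to pairwise orthogonal conjugates in the theory of character rigidity, for instance by Bekka \cite{Bekka}. For compact simple Lie groups, Proposition~\ref{prop:fixed} and its proof are due to Ragozin \cite{Ragozin}, and we only observe that the argument works for $\GL_n(\roi)$ too. For related results on limits of characters of higher rank lattices, see \cite{LSV}.

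The proof in \cite{Conley} yields something beyond the theorem stated there: one can take $C_1 = c$, and the other constants are computable. This refinement plays no part in Theorem~\ref{th:main} or its corollary. For completeness, section~\ref{sec:endpoint} gives it a shorter proof as well. That section alone assumes that $n$ is prime and uses the construction of types.

\section{A bound on the characters of types}
\label{sec:large}

The notation in this section is that of section~\ref{sec:local}. We use one standard fact about $\GL_n(F)$: a representation induced from an irreducible smooth representation of the Levi factor of a proper parabolic subgroup has no irreducible supercuspidal subquotient \cite[\S 2]{BZ}.

\begin{lemma} \label{lem:vanish}
Let $\tau$ be a supercuspidal type and let $g \in K$. If the characteristic polynomial of $\bar g$ is a product of two coprime nonconstant polynomials over $\FF_q$, then $\Tr \tau(g) = 0$.
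\end{lemma}

\begin{proof}
By Hensel's lemma the factorization lifts to $\roi$, and the two factors split $\roi^n$ into two $g$-stable summands. After conjugating in $K$, we may thus assume that $g = \diag(g_1, g_2)$, where the blocks $\bar g_1$ and $\bar g_2$ have no common eigenvalue. Let $P = MU$ be the corresponding block upper triangular subgroup of $\GL_n(F)$. Put $M_0 = M \cap K$ and $U_0 = U \cap K$.

We claim that $\tau^{U_0} = 0$. If not, choose an irreducible $M_0$-constituent $\sigma_0$ of $\tau^{U_0}$. Choose also an irreducible smooth representation $\sigma$ of $M$ containing $\sigma_0$; any irreducible quotient of the compact induction of $\sigma_0$ will do. Since $\GL_n(F) = PK$, the restriction of $\Ind_P^{\GL_n(F)} \sigma$ to $K$ is $\Ind_{M_0 U_0}^K \sigma$, which contains $\tau$ by Frobenius reciprocity. Some irreducible subquotient of $\Ind_P^{\GL_n(F)} \sigma$ then contains $\tau$, and so is supercuspidal. This contradiction proves the claim.

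Write the elements of $U_0$ as $u(Y) = \left( \begin{smallmatrix} 1 & Y \\ 0 & 1 \end{smallmatrix} \right)$. Then
\[ u(Y) \, g \, u(Y)^{-1} = g \, u(g_1^{-1} Y g_2 - Y) . \]
The $\roi$-linear map $Y \mapsto g_1^{-1} Y g_2 - Y$ is bijective, because it is so modulo $\p$. Hence every element of $gU_0$ is conjugate to $g$, and
\[ \Tr \tau(g) = \Tr \Bigl( \tau(g) \int_{U_0} \tau(u) \, du \Bigr) = 0 . \qedhere \]
\end{proof}

\begin{proposition} \label{prop:large}
If $g \in K$ and $\bar g$ is not scalar, then every supercuspidal type $\tau$ satisfies
\[ \abs{\phi_\tau(g)}^2 \le \frac{n}{q-1} . \]
\end{proposition}

\begin{proof}
Some nonzero vector of $\FF_q^n$ is not an eigenvector of $\bar g$, so $\roi^n$ has a basis $e_1, \dots, e_n$ with $g e_1 = e_2$. For $t \in \roi^\times$, let $h_t = \diag(t, 1, \dots, 1)$ in this basis, and let $g_t = h_t^{-1} g h_t$. Then $g_t e_1 = t e_2$, and therefore
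\[ g_s^{-1} g_t \, e_1 = (t/s) \, e_1, \qquad \det(g_s^{-1} g_t) = 1 . \]
Suppose that $\bar s^n \ne \bar t^n$. Modulo $\p$, the characteristic polynomial of $g_s^{-1} g_t$ has the root $\bar t / \bar s$, but it is not $(X - \bar t / \bar s)^n$, as the determinant shows. Lemma~\ref{lem:vanish} gives $\Tr \tau(g_s^{-1} g_t) = 0$.

Now choose a set $T$ of at least $(q-1)/n$ units whose $n$th powers are distinct modulo $\p$. We have just shown that the operators $\tau(g_t)$, for $t \in T$, are orthonormal for the inner product $\langle A, B \rangle = \Tr(B^* A) / \dim \tau$. The identity operator $I$ has norm $1$, and $\langle \tau(g_t), I \rangle = \phi_\tau(g)$ for every $t$. By Bessel's inequality, $\#T \cdot \abs{\phi_\tau(g)}^2 \le 1$.
\end{proof}

The hypothesis on $\bar g$ holds whenever $g$ is nonscalar and has finite order prime to $p$, because the kernel of $\PGL_n(\roi) \to \PGL_n(\FF_q)$ is a pro-$p$ group.

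\section{A fixed place, archimedean or not}
\label{sec:fixed}

\begin{proposition} \label{prop:fixed}
Let $H$ be $\Un$ or $\GL_n(\roi)$, and let $g \in H$ be nonscalar. For every $\eps > 0$ there is a $D$ such that $\abs{\phi_\tau(g)} \le \eps$ for all irreducible representations $\tau$ of $H$ with $\dim \tau > D$.
\end{proposition}

\begin{proof}
Regard $H$ as an analytic group over $\mathbb{R}$ or over $F$, and let $Z_H$ be its group of scalars. Its Lie algebra is $\fr{h} = \fr{z} \oplus \fr{h}_0$, where $\fr{z}$ is the Lie algebra of $Z_H$ and the trace zero part $\fr{h}_0$ is simple. Since $g$ is not scalar, $W = (1 - \Ad g)\fr{h}$ is a nonzero subspace of $\fr{h}_0$. Its $H$-conjugates span an ideal, so there are $b_1, \dots, b_r \in H$ with $\sum_i \Ad(b_i) W = \fr{h}_0$. Define
\[ f \colon Z_H \times H^r \times H^r \to H, \qquad f(z, x, y) = z \prod_{i=1}^r (x_i g x_i^{-1})(y_i g^{-1} y_i^{-1}) . \]

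At the point $z = 1$, $x_i = y_i = b_i$, each of the $r$ factors equals $1$. Varying $z$ there gives the tangent vectors in $\fr{z}$, and varying $x_i$ gives those in $\Ad(b_i) W$. So some maximal minor of $df$, computed in invariant frames, is not identically zero. This minor is a real analytic function on a connected manifold if $H = \Un$, and a rational function of the matrix entries if $H = \GL_n(\roi)$. In either case its zero set has measure zero. Away from that set, $f$ is a projection in suitable local coordinates. Hence the preimage under $f$ of a null set is null, and the image of Haar measure under $f$ has a density $\nu \in L^1(H)$.

Let $\tau$ be irreducible. By Schur's lemma, $\int_H \tau(h g h^{-1}) \, dh$ is the scalar $\phi_\tau(g)$, and similarly for $g^{-1}$. So for each $z$,
\[ \iint \phi_\tau(f(z, x, y)) \, dx \, dy = \phi_\tau(z) \abs{\phi_\tau(g)}^{2r}, \qquad \text{where } \abs{\phi_\tau(z)} = 1 . \]
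Take absolute values and integrate over $z$. Orthogonality of characters gives $\lVert \phi_\tau \rVert_1 \le \lVert \phi_\tau \rVert_2 = 1 / \dim \tau$. Thus for every $B > 0$,
\[ \abs{\phi_\tau(g)}^{2r} \le \int_H \abs{\phi_\tau} \, \nu \le \frac{B}{\dim \tau} + \int_{\{\nu > B\}} \nu . \]
The last integral does not depend on $\tau$ and tends to $0$ as $B \to \infty$. It remains to choose $B$, and then $D$, large enough.
\end{proof}

\section{Proof of main theorem}
\label{sec:proof}

The notation is again that of section~\ref{sec:global}. We begin by combining the two local estimates.

\begin{lemma} \label{lem:global}
Let $g \in R$, $x \in \Gamma_g \smallsetminus \mu_E$ and $\eps > 0$. There is a constant $D_x$ such that $\abs{\Tr \tau(x)} \le \eps \dim \tau + D_x$ for every global type $\tau$.
\end{lemma}

\begin{proof}
The element $x$ has finite order and is conjugate to an element of $G(F) \smallsetminus Z(F)$. So $x_v$ is nonscalar at every $v \in S$ and every $v \mid \infty$. Let $\Sigma$ be the finite set formed by the infinite places and by those $v \in S$ that divide the order of $x$ or have $q_v \le 1 + n/\eps^2$.

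It suffices to bound $\dim \tau$ for the global types with $\abs{\phi_\tau(x)} > \eps$. We have $\phi_\tau(x) = \prod_v \phi_{\tau_v}(x_v)$, and no factor has absolute value greater than $1$. So such a type has $\abs{\phi_{\tau_v}(x_v)} > \eps$ at every place. Proposition~\ref{prop:large} and the remark following it show that $\dim \tau_v = 1$ for $v \notin \Sigma$. Proposition~\ref{prop:fixed} bounds $\dim \tau_v$ for each $v \in \Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
As a right $K$-space, $G(F) \backslash G(\A)$ is the disjoint union of the open orbits $\Gamma_g \backslash K$, for $g \in R$. By Frobenius reciprocity, and because $\tau$ is trivial on $\mu_E$,
\begin{equation} \label{eq:mackey}
m(\tau) = \sum_{g \in R} \dim \tau^{\Gamma_g} = c \dim \tau + \sum_{g \in R} \frac{1}{\#\Gamma_g} \sum_{x \in \Gamma_g \smallsetminus \mu_E} \Tr \tau(x) .
\end{equation}
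Apply Lemma~\ref{lem:global}, with $\eps / \#R$ in place of $\eps$, to the finitely many $x$ that occur. This gives \eqref{eq:asymptotic}. Given $0 < C_1 < c$, we obtain \eqref{eq:conley} with $C_2 = C(c - C_1)$ and $P_v = 1$, since $n^{\#S(\tau)} \ge 1$ and $\deg P_v = 0 < n(n-1)/2$.
\end{proof}

\section{Complement: the value $C_1 = c$ when $n$ is prime}
\label{sec:endpoint}

\begin{theorem} \label{th:endpoint}
Let $n$ be prime, and put $P_0(a_1, \dots, a_n) = (a_1 - a_n + n)^{(n-1)(n-2)/2}$. There is a constant $C$, depending only on $G$, such that every global type $\tau$ satisfies
\[ \abs{m(\tau) - c \dim \tau} \le C \, n^{\#S(\tau)} \prod_{v \mid \infty} P_0(\lambda_v(\tau)) . \]
\end{theorem}

We follow the outline of \cite{Conley}, with three shortcuts. Lemma~\ref{lem:vanish} settles the vanishing statements at once. One averaging argument replaces both computations in projective space. Schur orthogonality replaces the Glauberman correspondence, in the spirit of \cite{Howe}.

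Return to the local notation, with $n$ prime. Let $K(j)$ be the kernel of reduction modulo $\p^j$, so that $K(0) = K$, and let $\val$ be the normalized valuation of $F$. By \cite{Carayol, BK, Paskunas}, every supercuspidal type is a twist of a representation of one of the following two kinds.
\begin{enumerate}
\item[(a)] The inflation of an irreducible cuspidal representation of $\GL_n(\FF_q)$. At an element of $\GL_n(\FF_q)$ with irreducible characteristic polynomial, its trace is a sum of $n$ roots of unity \cite{Green}.
\item[(b)] A representation $\Ind_J^K \rho$ with $J = \roi_L^\times (1 + \fr{P}^k)$ and $k \ge 1$. Here $L \subset M_n(F)$ is a field of degree $n$, and $\fr{P}$ is the radical of an order $\fr{A} \supset \roi_L$. Either $L/F$ is unramified and $\fr{A} = M_n(\roi)$, or $L/F$ is totally ramified and $\fr{A}$ consists of the integral matrices that are upper triangular modulo $\p$. The representation $\rho$ is irreducible on $J^1 = (1 + \p_L)(1 + \fr{P}^k)$ and scalar on $J^+ = (1 + \p_L)(1 + \fr{P}^{k+1})$. In particular $\dim \rho \le [J^1 : J^+] \le q^{n^2}$.
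\end{enumerate}
In case (b), write $\roi_L = \roi[\alpha]$, where the minimal polynomial $f$ of $\alpha$ is irreducible modulo $\p$ or Eisenstein. Let $\delta$ be the valuation of its discriminant. Then $\delta = 0$ in the unramified case. In the ramified case $1 \le \delta \le n - 1 + n \val(n)$, since the nonzero terms of $f'(\alpha)$ have distinct valuations.

\begin{lemma} \label{lem:fixedpoints}
Let $g \in K$ be nonscalar of finite order $N$, and put $b = \val(N)$. For every $j \ge 0$, the element $g$ has at most $n q^{n^2(b + 2\delta)}$ fixed points on $K / \roi_L^\times K(j)$.
\end{lemma}

\begin{proof}
The whole set has at most $q^{n^2 j}$ elements, so assume that $j > b + 2\delta$. Since $\roi^n$ is free of rank one over $\roi[\alpha]$, an integral matrix commuting with $\alpha$ modulo $\p^j$ is congruent to an element of $\roi_L$. Thus $x \mapsto x \alpha x^{-1}$ embeds $K / \roi_L^\times K(j)$ equivariantly in $M_n(\roi / \p^j)$.

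Suppose that $y = x \alpha x^{-1}$ commutes with $g$ modulo $\p^j$. The average
\[ y' = \frac{1}{N} \sum_{i=0}^{N-1} g^i y g^{-i} \]
commutes with $g$ and is congruent to $y$ modulo $\p^{j-b}$. As $j - b > 2\delta$, its characteristic polynomial is again irreducible modulo $\p$ or Eisenstein. So $F[y']$ is a field of degree $n$. It is its own centralizer, and hence contains $g$. Since $n$ is prime, it equals $F[g]$, which does not depend on $y$. Its ring of integers is $\mathcal{O} = \roi[y'] = F[g] \cap M_n(\roi)$.

Now $f(y') \in \p^{j-b} \mathcal{O}$. The discriminant of $f$ lies in the ideal $(f, f')$ of $\roi[X]$, so $\p^\delta \subset f'(y') \mathcal{O}$. By Hensel's lemma, $y'$ is congruent modulo $\p^{j-b-\delta}$ to one of the at most $n$ roots of $f$ in $\mathcal{O}$. The same is then true of $y$, which leaves at most $n q^{n^2(b+\delta)}$ possibilities for $y$ modulo $\p^j$.
\end{proof}

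\begin{proposition} \label{prop:bounded}
Let $g \in K$ be nonscalar of finite order $N$. Then $\abs{\Tr \tau(g)}$ is bounded as $\tau$ runs over the supercuspidal types. It is at most $n$ if $p \nmid N$.
\end{proposition}

\begin{proof}
Twists may be ignored, and there are finitely many types of kind (a). For kind (b), let $e$ be the ramification index of $L/F$ and put $j = \lfloor k/e \rfloor$. From $\fr{P}^e = \p \fr{A}$ and $\p M_n(\roi) \subset \fr{A}$ we get $K(j+2) \subset 1 + \fr{P}^k \subset K(j)$. So $J$ has index at most $q^{2n^2}$ in $\roi_L^\times K(j)$. The trace of $\tau(g)$ is the sum of $\Tr \rho(x^{-1} g x)$ over the cosets $xJ$ fixed by $g$. Lemma~\ref{lem:fixedpoints} therefore gives $\abs{\Tr \tau(g)} \le n q^{n^2(b + 2\delta + 3)}$, which proves the first assertion.

Let $p \nmid N$, so that $\bar g$ is semisimple and nonscalar. If its characteristic polynomial is reducible, then Lemma~\ref{lem:vanish} applies, because $n$ is prime. Suppose that it is irreducible. The bound for kind (a) was recalled above. If $L$ is ramified, then no conjugate of $g$ lies in $J \subset \fr{A}^\times$, and the trace is zero.

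If $L$ is unramified, then $g$ fixes at most $n$ cosets $xJ$, by Lemma~\ref{lem:fixedpoints}. For such a coset put $y = x^{-1} g x$. Conjugation by $y$ acts semisimply on $M_n(\FF_q)$, with fixed space $\FF_q[\bar y] = \roi_L / \p_L$. So it fixes no nonzero vector of $J^1 / J^+ \cong M_n(\FF_q) / \FF_q[\bar y]$. It follows that every element of $yJ^1$ has the form $w y w^{-1} h$ with $w \in J^1$ and $h \in J^+$. Hence $\abs{\Tr \rho}$ is constant on $yJ^1$. Its mean square there is $1$, by Schur orthogonality for $\rho|_{J^1}$. Thus $\abs{\Tr \rho(y)} = 1$, and $\abs{\Tr \tau(g)} \le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:endpoint}]
We first give an explicit form of the archimedean bound of \cite[Proposition 1.9]{CC}. Let $g \in \Un$ be nonscalar, with distinct eigenvalues $t_i$ of multiplicities $m_i$. Let $\xi$ have highest weight $\lambda = (a_1, \dots, a_n)$, and put $l_j = a_j + n - j$. Letting eigenvalues coalesce in Weyl's character formula shows that $\Tr \xi(g)$ is a constant, depending only on $g$, times the determinant whose rows are $(l_j^s \, t_i^{l_j})_{1 \le j \le n}$ for $0 \le s < m_i$. After a twist we have $a_n = 0$, and so $0 \le l_j \le a_1 + n$. Since $\sum_i \binom{m_i}{2} \le \binom{n-1}{2}$, we obtain $\abs{\Tr \xi(g)} \le C_g P_0(\lambda)$.

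Now let $x$ be one of the elements in \eqref{eq:mackey}. Only finitely many places divide its order. So Proposition~\ref{prop:bounded} and the bound just proved give
\[ \abs{\Tr \tau(x)} \le C_x \, n^{\#S(\tau)} \prod_{v \mid \infty} P_0(\lambda_v(\tau)) \]
for every global type $\tau$. Summing over $x$ completes the proof.
\end{proof}

\end{document}
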